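\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{{}^\perp\!}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\sS}{\mathscr S}
\newcommand{\sA}{\mathscr A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

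\title{Collisional transport under strong magnetic fields:\\ asymptotic models valid for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magnetic confinement is a question about times much longer than the collision time. We study the two dimensional linear Boltzmann equation with a non uniform magnetic field of size $1/\eps$, for which Bostan and Gamba derived a second order model on bounded time intervals. We prove that the error of their model is $O(\eps^2)$ up to times of order $1/\eps$ and $O(\eps)$ for all times, and that both statements are optimal. For any $p$ we then construct a scalar, conservative, entropy dissipating equation which, together with an initial layer, approximates the solution within $O(\eps^p)$ for all $t\ge0$. The data need not be well prepared. After a time $\eps^{-\delta}$ the approximation holds in operator norm, so they need not be smooth either.
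\end{abstract}

\section{Introduction}

We determine for how long the averaged models of a collisional, strongly magnetized plasma remain accurate, and we construct models of arbitrary order whose accuracy does not deteriorate with time.

The setting is that of Bostan and Gamba \cite{BG}. The magnetic lines are straight, the electro-magnetic field is given, and the particles collide with a thermal background. In units where the mass, charge, temperature and relaxation time equal one, the density $f^\eps(t,x,v)$, $(x,v)\in\R^2\times\R^2$, solves
\begin{equation}\label{Bol}
\partial_tf^\eps+v\cdot\nabla_xf^\eps+\Big(E(x)+\frac{\omega(x)}{\eps}\,\pp v\Big)\cdot\nabla_vf^\eps=Q(f^\eps).
\end{equation}
Here $E=-\nabla\phi$, $\pp v=(v_2,-v_1)$, $\omega/\eps$ is the cyclotron frequency, and
\[
Q(f)(v)=\int_{\R^2}\sigma(|v-v'|)\{M(v)f(v')-M(v')f(v)\}\dd v',\qquad M(v)=\frac{e^{-|v|^2/2}}{2\pi}.
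\]
The particles gyrate on the time scale $\eps$ and collide on the scale $1$. They drift across the magnetic lines on the scale $1/\eps$ and diffuse across them on the scale $1/\eps^2$.

For well prepared data and $t\in[0,T]$, it is proved in \cite[Theorem 2.2]{BG} that $f^\eps$ is within $O(\eps)$ of a solution of $\partial_tf=Q(f)$. The main result of that paper, \cite[Theorem 2.3]{BG}, is a model with error $O(\eps^2)$ on $[0,T]$. It is stated for a constant cross section, and the regularity of the correctors is assumed. During a bounded time, however, the particles move only by $O(\eps)$, so the estimate reaches neither the drift nor the diffusion time scale. One would like second order accuracy for all times. We show that this fails for the model of \cite{BG}, find the sharp substitute, and then obtain accuracy of every order, for all times, with other models.

The obstacle is that the drift stretches the density. Gronwall's lemma bounds its derivatives by $e^{C\eps t}$, which is useless on the diffusion time scale. We therefore keep the weak diffusion in the leading operator. It stops the creation of small scales at the length $\sqrt\eps$. We also show that, apart from the drift itself, each power of $\eps$ in the expansion carries at most one space derivative. The effective small parameter is then $\sqrt\eps$, uniformly in time. For the model of \cite{BG} this gives an error $O(\sqrt\eps)$, and a cancellation at third order improves it to the optimal $O(\eps)$.

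Several works treat collisions on the drift time scale, at leading order. For a uniform field in three dimensions, Ben Abdallah and El Hajj \cite{BE} prove weak convergence for the linear Boltzmann equation and expand the diffusion matrix. Herda and Rodrigues \cite{HR} obtain the guiding center limit of the Vlasov--Fokker--Planck equation with a uniform field, and time integrated rates for the distance to local equilibria. Bostan and Vu \cite{BV2,BV3} treat non uniform magnetic fields and a self-consistent electric field by relative entropy, for $t\le T/\eps$. Higher order error bounds without collisions are due to Filbet and Rodrigues \cite{FR} and to Possanner \cite{Pos}. We know of no earlier error estimate for a reduced model of \eqref{Bol} that is uniform in time. Unlike some of these works, we consider neither curved magnetic lines nor self-consistent fields.

The vector fields $Z$ and $V$ below come from \cite{BG}. Conjugation by $e^{\eps Z}$ is the first step of the Lie transform method, see \cite{Lit} and, with collisions, \cite{Bri}. Chapman--Enskog expansions, the need to stabilize their truncations, and initial layers are classical, see \cite{SR,BLP}. Lemma \ref{Hypo} adapts the hypocoercivity functional of \cite{Her,DMS}.

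Section \ref{Main} states the results. Section \ref{Ave} constructs the formal expansions and compares those of the two kinetic equations. Section \ref{Asy} contains the estimates and the proofs of the theorems.

\section{The models and the main results}\label{Main}

Let $\beta=1/\omega$ and
\[
\cC=\{c\in C^\infty(\R^2):\ (1+|E|)^{|\alpha|}\partial^\alpha c\in L^\infty\text{ for all }\alpha\}.
\]
We assume throughout that $\sigma$ is measurable, that $\phi$ is smooth, and that
\begin{equation}\label{Hyp}
0<s_0\le\sigma\le S_0,\qquad \omega,\ \beta,\ \partial_iE_j\in\cC .
\end{equation}
The condition on the fields holds if $\inf|\omega|>0$ and $E,\omega$ are bounded with all their derivatives. It also holds if $\phi$ is quadratic and $\omega$ is smooth, non vanishing and constant outside a compact set. We assume no regularity of $\sigma$, no integrability of $e^{-\phi}$ and no Poincar\'e inequality.

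Write $f=Fu$ with $F=Me^{-\phi}$. Let $\cH=L^2(F\dd x\dd v)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Thus $\|u\|$ is the norm of $f$ used in \cite{BG}. Let $\sS$ be the space of functions for which all the norms
\[
\|u\|_{(k)}=\sum_{|\alpha|+|\alpha'|+|\gamma|\le k}\|v^\alpha\partial_v^{\alpha'}\partial_x^\gamma u\|
\]
are finite. We denote by $H^k$ the Sobolev spaces of functions of $x$ for the measure $e^{-\phi}\dd x$, and $H^\infty=\bigcap_kH^k$. We write $\nabla=\nabla_x$, and $\nabla^*=-\nabla+\nabla\phi$ for its adjoint. Let $P$ be the average over rotations of $v$, and $\Pi u=\int uM\dd v$. Both are orthogonal projections in $\cH$. Equation \eqref{Bol} becomes
\begin{equation}\label{Kin}
\partial_tu^\eps+\cL u^\eps=0,\qquad \cL=\eps^{-1}T+A+L,
\end{equation}
where $T=\omega R$, $R=\pp v\cdot\nabla_v$, $A=v\cdot\nabla+E\cdot\nabla_v$ and $Lu=-F^{-1}Q(Fu)$. The operators $T$ and $A$ are skew-symmetric. The operator $L$ is bounded, symmetric, commutes with rotations, and satisfies
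\begin{equation}\label{Gap}
L\Pi=0,\qquad (Lu,u)\ge s_0\|(1-\Pi)u\|^2 .
\end{equation}

The vector fields
\begin{align*}
Z&=-\beta\,\pp v\cdot\nabla+\big(\beta\,\pp E+(v\cdot\nabla\beta)\,\pp v\big)\cdot\nabla_v,\\
V&=\big(\beta\,\pp E+\tfrac12|v|^2\,\pp\nabla\beta\big)\cdot\nabla+\tfrac12(E\cdot\pp\nabla\beta)\,v\cdot\nabla_v
\end{align*}
are divergence free and annihilate $|v|^2/2+\phi$, so they are skew-symmetric. The second order model of \cite[Section 4.2]{BG}, for a general cross section, is
\begin{equation}\label{Mod}
\partial_t\tilde u^\eps+\tilde\cL\tilde u^\eps=0,\qquad \tilde\cL=L+\eps\Gamma,\qquad \Gamma=V+P[Z,L]-[Z,L]P .
\end{equation}
Here $V$ contains the electric and magnetic gradient drifts, and $[Z,L]P-P[Z,L]$ is the operator $Q^1$ of \cite{BG} in the variable $u$. For constant $\sigma$, \eqref{Mod} is the equation of \cite[Theorem 2.3]{BG}.

By a solution we mean a weakly continuous map $u:\R_+\to\cH$ that satisfies the equation against test functions in $C^1(\R_+;\sS)$, together with the entropy inequality
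\begin{equation}\label{Ent}
\|u(t)\|^2+2\int_0^t(Lu,u)\dd s\le\|u(0)\|^2 .
\end{equation}
For \eqref{Kin} it is given by the contraction semigroup $e^{-t\cL}$, since the flow of $\eps^{-1}T+A$ is complete and preserves $F\dd x\dd v$. For \eqref{Mod} solutions exist by Galerkin's method, since $\Gamma$ is skew-symmetric on $\sS$, and our results apply to any of them. All estimates are meant for $0<\eps\le\eps_0$, with $\eps_0$ small and constants independent of $\eps$ and $t$.

\begin{thm}\label{ThSec}
Let $g\in\sS$ with $Pg=g$. Let $u^\eps,\tilde u^\eps$ solve \eqref{Kin}, \eqref{Mod}, with $\tilde u^\eps(0)=g-\eps Zg$ and $\|u^\eps(0)-\tilde u^\eps(0)\|=O(\eps^2)$. Then
\[
\|u^\eps(t)-\tilde u^\eps(t)\|\le C\min\{\eps^2e^{C\eps t},\ \eps\},\qquad t\ge0 .
\]
If instead both solutions start from the same arbitrary element of $\sS$, the left hand side is at most $C(\eps+e^{-s_0t/4})$.
\end{thm}

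The data in the first statement are those of \cite[Theorem 2.3]{BG}. Neither the time scale $1/\eps$ nor the uniform rate $\eps$ can be improved.

\begin{thm}\label{ThOpt}
Let $\phi=|x|^2/2$, $\omega=1$, $\sigma=1$. In the first statement of Theorem \ref{ThSec}, assume that $\iint x\,gF\dd x\dd v\ne0$. Then, for some $c>0$,
\[
\|u^\eps(t)-\tilde u^\eps(t)\|\ge c\,\eps^3t-C\eps^2,\qquad 0\le t\le\eps^{-2}.
\]
\end{thm}

To do better we need other models. Section \ref{CE} gives a recursion for differential operators $D_j$ on functions of $x$, and operators $U_j$ from functions of $x$ to functions of $(x,v)$, with $U_0n=n$. They do not depend on $\eps$. The first two $D_j$ are
\begin{equation}\label{D12}
\begin{aligned}
D_1&=(\beta\,\pp E+\pp\nabla\beta)\cdot\nabla=\nabla^*\cdot\beta\,\pp\nabla,\\
D_2&=\nabla^*\cdot\big(\kappa_1\beta^2I+\kappa_2\,\pp\nabla\beta\otimes\pp\nabla\beta\big)\nabla ,
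\end{aligned}
\end{equation}
where $\kappa_1=\Pi(v_1Lv_1)\ge s_0$ and $\kappa_2=\Pi(qL^{-1}q)>0$, $q=|v|^2/2-1$. The coefficient $\kappa_1$ gives the classical cross field diffusion. The coefficient $\kappa_2$ comes from the dependence of the gradient drift on the kinetic energy. With $\Lambda=\nabla^*\cdot\nabla$, the model of order $N\ge3$ is
\begin{equation}\label{ModN}
\partial_tn+\cD_Nn=0,\qquad \cD_N=\sum_{j=1}^N\eps^jD_j+\eps^{2N-1}\Lambda^N,\qquad \cU_N=\sum_{j=0}^N\eps^jU_j .
\end{equation}
We shall see that it is well posed, is in divergence form, and dissipates $\|n\|^2$.

\begin{thm}\label{ThAll}
Let $u^\eps$ solve \eqref{Kin} with an arbitrary datum $u^\ini\in\sS$. There are functions $n_j\in H^\infty$ and amplitudes $a_{l,j}(t,x,v)$, independent of $\eps$, with the following property. For $N\ge3$ set
\[
n^\ini=\sum_{j=0}^N\eps^jn_j,\qquad \ell^\eps=\sum_{j=0}^N\eps^j\sum_{l\in\mathbb Z}e^{il\Phi}a_{l,j},\qquad \Phi=t\Big(\frac\omega\eps+\beta\,\pp v\cdot\nabla\omega\Big).
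\]
Then $\|\ell^\eps(t)\|\le Ce^{-s_0t/4}$ and
\[
\sup_{t\ge0}\big\|u^\eps(t)-\cU_Ne^{-t\cD_N}n^\ini-\ell^\eps(t)\big\|\le C\eps^{(N-1)/2}.
\]
\end{thm}

In particular $N=5$ gives second order accuracy for all times. Once the layer has disappeared, smoothness of the data is unnecessary.

\begin{thm}\label{ThOp}
There are operators $\cE_N=\Pi+\eps(\Pi Z-\Pi VL^{-1})+\dots$ from $\cH$ to $H^{-N}$, polynomial of degree $N$ in $\eps$, with the following property. Given $p,\delta>0$, for $N$ large enough and all $u^\ini\in\cH$,
\[
\sup_{t\ge\eps^{-\delta}}\big\|e^{-t\cL}u^\ini-\cU_Ne^{-t\cD_N}\cE_Nu^\ini\big\|\le C\eps^p\|u^\ini\| .
\]
\end{thm}

\section{Averaging to all orders}\label{Ave}

\subsection{Classes of differential operators}

By \eqref{Hyp} and Leibniz' rule, $\cC$ is an algebra stable under $\partial_i$ and $E_j\partial_i$. Since $E$ may be unbounded, we count it as a derivative. Let $\fD^m$ be the span of the operators $c\,E^\alpha\partial_x^\gamma$ with $c\in\cC$ and $|\alpha|+|\gamma|\le m$. These classes are stable under adjoints, and $\fD^m\fD^{m'}\subset\fD^{m+m'}$. We write $\fD^m\nabla$ for $\sum_j\fD^m\partial_j$, and similarly for other products. Set
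\[
\fP^m=\nabla^*\fD^m\nabla,\qquad \fP^{-1}=\{0\},\qquad Y=\beta\,\pp E\cdot\nabla,\qquad e_k(n)=\|\Lambda^{k/2}n\|^2 .
\]
The following facts are proved in Appendix \ref{App}.

\begin{pro}\label{Sob}
(i) The elements of $\fD^m$ are bounded from $H^{k+m}$ to $H^k$. For $B\in\fP^{a+b}$, $a,b\ge0$, we have $|(Bn,w)|\le C\|\nabla n\|_{H^a}\|\nabla w\|_{H^b}$.

(ii) $H^k$ is the domain of $\Lambda^{k/2}$, and $\|\nabla n\|_{H^k}^2\simeq e_1(n)+e_{k+1}(n)$.

(iii) $[Y,\fD^m\nabla]\subset\fD^m\nabla$ and $[D_1,\fP^m]\subset\fP^m$.
\end{pro}

\subsection{Averaging the collision operator}

For $l\in\mathbb Z$ let $P_l=\frac1{2\pi}\int_0^{2\pi}e^{s(R+il)}\dd s$ be the orthogonal projection on $\ker(R+il)$, so $P_0=P$. On $\ker P_l$ the operator $R+il$ has the inverse $\frac1{2\pi}\int_0^{2\pi}s\,e^{s(R+il)}\dd s$. These operators are bounded for each $\|\cdot\|_{(k)}$, uniformly in $l$. We call an operator even or odd if it commutes or anticommutes with $v\mapsto-v$. Thus $T,L,V$ are even and $A,Z$ are odd. For odd $B$ we have $P_lBP_l=0$.

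Let $\zeta=-\beta\,\pp v\cdot\nabla\omega$, so that $\Phi=t(\omega/\eps-\zeta)$. Since $T\zeta=A\omega$,
\begin{equation}\label{WKB}
\begin{gathered}
(\partial_t+\cL)(e^{il\Phi}a)=e^{il\Phi}\big\{\eps^{-1}\omega(R+il)a+\cM_la\big\},\\
\cM_l=\partial_t+A-il\big(\zeta+t(A\zeta)\big)+e^{ilt\zeta}Le^{-ilt\zeta}.
\end{gathered}
\end{equation}
Let $\sA$ be the space of families $(a_l)_{l\in\mathbb Z}$ in $C^\infty(\R_+;\sS)$ such that
\[
\sup_{l,t}\ (1+|l|)^re^{\lambda t}\|\partial_t^ma_l(t)\|_{(k)}<\infty\qquad\text{for all }r,m,k\text{ and all }\lambda<s_0/2 .
\]

\begin{pro}\label{Col}
(i) $L$ is bounded for each $\|\cdot\|_{(k)}$, and $\|e^{-tL}(1-\Pi)u\|_{(k)}\le Ce^{-s_0t/4}\|u\|_{(k)}$. Hence $L^{-1}:=\int_0^\infty e^{-tL}(1-\Pi)\dd t$ acts continuously on $\sS$.

(ii) The family $(\cM_l)$ maps $\sA$ to $\sA$. Given $(g_l)\in\sA$ with $P_lg_l=g_l$, and $w\in\sS$, there are unique $(a_l)\in\sA$ and $n\in H^\infty$ such that
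\[
P_la_l=a_l,\qquad P_l\cM_la_l=g_l,\qquad n+\sum_la_l(0)=w .
\]
\end{pro}

\begin{proof}
Write $s(v)=\sigma(|v|)$. For polynomials $p,q$ in $v$ let $I_{p,q}u=p\,[s*_v(qMu)]$. By the Cauchy--Schwarz inequality this operator is bounded on $\cH$. Moreover
\[
[v_j,I_{p,q}]=I_{v_jp,q}-I_{p,v_jq},\qquad[\partial_{v_j},I_{p,q}]=I_{\partial_jp,q}+I_{p,\partial_jq-v_jq}.
\]
We have $L=s*M-I_{1,1}$, and all derivatives of $s*M$ are bounded. So all iterated commutators of $L$ with the $v_j$ and $\partial_{v_j}$ are bounded.

Write $lt\zeta=\theta\cdot v$, with $\theta=lt\beta\,\pp\nabla\omega$. Differentiating $e^{i\theta\cdot v}Le^{-i\theta\cdot v}$ in $\theta$ produces commutators with $v$. Hence its time derivatives and its iterated commutators with $v,\partial_v,\partial_x$ are bounded by polynomials in $(|l|,t)$. In particular $(\cM_l)$ preserves $\sA$. The same bounds hold for the mean $L_l$ of this operator over the rotations of $\theta$. By parity, and because $P(A\zeta)=-Y\omega\in\cC$,
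\[
P_l\cM_lP_l=\big(\partial_t+ilt\,(Y\omega)+L_l\big)P_l,\qquad L_0=L .
\]

Consider the equation $\partial_ta+ilt(Y\omega)a+L_la=g$, in the range of $P_l$ if $l\neq0$, and in $\ker\Pi$ if $l=0$. For each norm $\|\cdot\|_{(k)}$ it is a linear differential equation with locally bounded coefficients. On these subspaces
\begin{equation}\label{Gapl}
(L_la,a)\ge\tfrac{s_0}2\|a\|^2 .
\end{equation}
For $l=0$ this follows from \eqref{Gap}. For $l\ne0$, reflection in the axis $\R\theta$ preserves $e^{i\theta\cdot v}$ and exchanges $P_l$ and $P_{-l}$. Therefore $\Pi|P_le^{i\theta\cdot v}|^2\le\frac12$. It follows that $\|\Pi(e^{-i\theta\cdot v}a)\|^2\le\frac12\|a\|^2$, and \eqref{Gap} gives \eqref{Gapl}.

Apply $B=v^\alpha\partial_v^{\alpha'}\partial_x^\gamma$, of total degree $k$, to the equation. Let $\varpi$ denote polynomials in $(|l|,t)$. If $\alpha=\alpha'=0$, then \eqref{Gapl} applies to $Ba$. Otherwise, integration by parts gives $\|\Pi(e^{-i\theta\cdot v}Ba)\|\le\varpi\|a\|_{(k-1)}$, and we use \eqref{Gap}. In both cases, with $\|a\|_{(-1)}=0$,
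\[
\frac12\frac{\mathrm d}{\mathrm dt}\|Ba\|^2+\frac{s_0}2\|Ba\|^2\le\big(\|g\|_{(k)}+\varpi\|a\|_{(k-1)}\big)\|Ba\|+\varpi\|a\|_{(k-1)}^2 .
\]
Induction on $k$ gives decay at any rate $\lambda<s_0/2$, with a polynomial loss in $l$. Time derivatives are read from the equation. This proves (i).

For (ii), take the data $a_l(0)=P_lw$ for $l\ne0$, which decrease rapidly in $l$, and $(1-\Pi)a_0(0)=(P-\Pi)w$. Decay forces $\Pi a_0(t)=-\int_t^\infty\Pi g_0\dd s$, and then $n=\Pi w-\Pi a_0(0)$.
\end{proof}

Let $\Op^m$ be the span of the products of an element of $\fD^m$ with an element of the algebra generated by $1$, $v_j$, $\partial_{v_j}$, $L$, $L^{-1}$, $P$, $\Pi$ and $R^{-1}(1-P)$. The two factors commute. These operators and their adjoints act continuously on $\sS$, and $\Pi\,\Op^m\,\Pi=\fD^m$ on functions of $x$. An element of $\Op^m$ maps $H^m$ boundedly to $\cH$.

\subsection{Averaging the transport operator}

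Evaluating both sides on the coordinates $x,v$ gives $[T,Z]=A$, as in \cite[Section 3.2]{BG}. Put
\[
X=\tfrac12[Z,A],\qquad K_1=[Z,L],\qquad K_2=\tfrac12[Z,K_1].
\]
As formal series in $\eps$ we obtain
\begin{equation}\label{Conj}
e^{\eps Z}\cL e^{-\eps Z}=\eps^{-1}T+L+\sum_{j\ge1}\eps^jG_j,\qquad G_j=\frac{2j}{(j+1)!}\,\ad_Z^{j-1}X+\frac1{j!}\,\ad_Z^jL .
\end{equation}
In particular $G_1=X+K_1$ and $G_2=\frac23[Z,X]+K_2$.

\begin{pro}\label{Gj}
We have $PXP=-PAZP=VP$. Moreover:

(i) $G_1-Y\in\Op^1$, $\Pi G_1\Pi=D_1$, $(1-\Pi)G_1\Pi\in\Op^0\nabla$ and $\Pi G_1(1-\Pi)\in\nabla^*\Op^0$. The same holds with $\Gamma$ in place of $G_1$.

(ii) For $j\ge2$: $G_j\in\Op^j$, $G_j\Pi\in\Op^{j-1}\nabla$, $\Pi G_j\in\nabla^*\Op^{j-1}$ and $\Pi G_j\Pi\in\fP^{j-2}$.

(iii) $\Pi G_3\Pi$ and $\Pi[Z,[Z,V]]\Pi$ belong to $\fP^0$.
\end{pro}

\begin{proof}
The components of the vector field $X$ are
\begin{align*}
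Xx&=\beta\,\pp E+(v\cdot\nabla\beta)\,\pp v,\\
-2Xv&=\beta(\pp v\cdot\nabla)E+(v\cdot\nabla)(\beta\,\pp E)+(v\cdot\nabla^2\beta\,v+E\cdot\nabla\beta)\,\pp v+(v\cdot\nabla\beta)\,\pp E .
\end{align*}
Thus $P(Xx)=Vx$. Both $X$ and $V$ annihilate $|v|^2/2+\phi$, so $PXP=VP$. From $A=[T,Z]$ we get $PAZP=-PZTZP=-PZAP$, hence $PAZP=-PXP$.

Let $\cC[v]$ denote the polynomials in $v$ with coefficients in $\cC$. Both $X$ and $V$ have the form
\begin{equation}\label{Form}
Y+\xi\cdot\nabla+\eta\cdot\nabla_v,\qquad\text{with }\xi,\ E_j\xi,\ \eta\in\cC[v].
\end{equation}
Also $K_1\in\Op^1$, $K_1\Pi=-LZ\Pi\in\Op^0\nabla$, and $Y$ commutes with $\Pi$. This gives the first three claims of (i). The fourth follows by applying the same argument to $G_1^*=-X+K_1$ and $\Gamma^*=-\Gamma$.

Let $\mathfrak X$ be the set of skew-symmetric vector fields whose $x$ components lie in $\cC[v]$ and whose $v$ components lie in $\cC[v]+\sum_jE_j\,\cC[v]$. Every $B\in\mathfrak X$ satisfies
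\begin{equation}\label{frakX}
B\in\Op^1,\qquad B\Pi\in\Op^0\nabla,\qquad \Pi B=-(B\Pi)^*\in\nabla^*\Op^0 .
\end{equation}
Clearly $Z\in\mathfrak X$. If $B$ is skew-symmetric and of the form \eqref{Form}, then
\[
[Z,B]x=Z(\beta\,\pp E+\xi)+B(\beta\,\pp v),\qquad[Z,B]v=Z\eta-B\big(\beta\,\pp E+(v\cdot\nabla\beta)\,\pp v\big).
\]
Since $\nabla(\beta E)\in\cC$ and $Y\cC\subset\cC$, it follows that $[Z,B]\in\mathfrak X$. So $[Z,X]$ and $[Z,V]$ belong to $\mathfrak X$.

For $j\ge2$, $\ad_Z^{j-1}X$ is therefore a sum of products of $j-1$ elements of $\mathfrak X$. By \eqref{frakX}, $\Pi(\ad_Z^{j-1}X)\Pi\in\fP^{j-3}$ for $j\ge3$, and for $j=2$ it vanishes by parity. Likewise $\Pi[Z,[Z,V]]\Pi\in\fP^0$. Finally $\ad_Z^jL$ is a combination of the $Z^aLZ^{j-a}$, it is odd for $j=3$, and $L\Pi=\Pi L=0$. Together with \eqref{frakX} this proves (ii) and (iii).
\end{proof}

\subsection{Macroscopic expansions}\label{CE}

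Let $\cG$ be one of $\cL$, $\cL^*$, $\tilde\cL$. A pair of formal series $\cU=\sum_{j\ge0}\eps^jU_j$, $\cD=\sum_{j\ge1}\eps^jD_j$, acting on functions of $x$, is \emph{admissible} for $\cG$ if $\cG\cU=\cU\cD$, $U_0n=n$,
\[
U_j\in\Op^{j-1}\nabla,\quad \Pi U_j\in\fP^{j-2}\quad(j\ge1),\qquad D_j\in\fP^{j-2}\quad(j\ge2),
\]
and $D_1,D_2$ are given by \eqref{D12}, up to the sign of $D_1$.

\begin{pro}\label{Adm}
There are admissible pairs $(\cU,\cD)$ for $\cL$, $(\tilde\cU,\tilde\cD)$ for $\tilde\cL$ and $(\cU^\dagger,\cD^*)$ for $\cL^*$. They satisfy $(\cU^\dagger)^*\cU=1$ and
\[
\tilde D_1=D_1,\qquad\tilde D_2=D_2,\qquad\tilde U_1=U_1=\chi-Z\Pi,\qquad\text{where }\chi=-L^{-1}V\Pi .
\]
\end{pro}

\begin{proof}
We solve $(\eps^{-1}T+L+\sum_j\eps^jG_j)W=W\cD$, with $W=\sum_j\eps^jW_j$, $W_0n=n$, $\Pi W_j=0$ for $j\ge1$, and $(1-P)W_1=0$. The equation of order $j\ge1$ is
\[
TW_{j+1}+LW_j=\Sigma_j:=\sum_{i=1}^j(W_{j-i}D_i-G_iW_{j-i}).
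\]
It is solved recursively by
\begin{equation}\label{Rec}
D_j=\sum_{i=1}^j\Pi G_iW_{j-i},\quad PW_j=L^{-1}P\Sigma_j,\quad(1-P)W_{j+1}=\beta R^{-1}(1-P)(\Sigma_j-LW_j),
\end{equation}
where the first relation ensures $\Pi\Sigma_j=0$.

We show by induction that $\Sigma_j,W_j\in\Op^{j-1}\nabla$, and $D_j\in\fP^{j-2}$ for $j\ge2$. First, $\Sigma_1=-(1-\Pi)G_1\Pi\in\Op^0\nabla$. For $j\ge2$, Proposition \ref{Gj} handles $D_j$, because $\Pi W_{j-1}=0$. It also handles the terms $i\ge2$ of $\Sigma_j$. The term $i=1$ equals
\[
[W_{j-1},Y]+W_{j-1}(D_1-Y)-(G_1-Y)W_{j-1},
\]
which lies in $\Op^{j-1}\nabla$ by Proposition \ref{Sob}(iii). Now set $\cU=e^{-\eps Z}W$. The required properties of $U_j$ follow from \eqref{frakX} and $\Pi Z\Pi=0$. By parity $W_1=\chi$, and
\[
D_2=-\Pi ZLZ\Pi+\Pi V\chi=(Z\Pi)^*L(Z\Pi)+(V\Pi)^*L^{-1}(V\Pi).
\]
This is \eqref{D12}, since $Zn=-\beta\,\pp v\cdot\nabla n$, $(1-\Pi)Vn=(|v|^2/2-1)\,\pp\nabla\beta\cdot\nabla n$, and $\Pi(v_iLv_j)=\kappa_1\delta_{ij}$ by symmetry and rotation invariance.

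For $\tilde\cL$ the same induction applies with $G_1=\Gamma$, $G_j=0$ for $j\ge2$, and $\tilde U_j=L^{-1}\tilde\Sigma_j$. Since $\Gamma\Pi=V\Pi+LZ\Pi$ and $\Pi\Gamma=\Pi V+\Pi ZL$, we find $\tilde U_1=\chi-Z\Pi$ and $\tilde D_2=\Pi\Gamma\tilde U_1=D_2$.

Finally, $\cL^*$ is obtained from $\cL$ by changing $(\eps,v)$ into $(-\eps,-v)$. This turns $(\cU,\cD)$ into an admissible pair $(\cU',\cD')$ for $\cL^*$. The series $\mathcal N=\cU^*\cU'$ has constant term $1$, and its coefficient of order $j\ge1$ lies in $\fP^{j-2}$. The same is then true of $\mathcal N^{-1}$. Computing $\cU^*\cL^*\cU'$ in two ways gives $\cD^*\mathcal N=\mathcal N\cD'$. We take $\cU^\dagger=\cU'\mathcal N^{-1}$.
\end{proof}

The pair $(\cU,\cD)$ is the one used in \eqref{ModN}, and $\cE_N$ is the adjoint of $\cU_N^\dagger=\sum_{j\le N}\eps^jU_j^\dagger$.

A priori $\tilde D_3-D_3$ belongs only to $\fP^1$. The following gain of one derivative is the reason for the rate $\eps$ in Theorem \ref{ThSec}.

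\begin{pro}\label{Canc}
We have $\tilde D_3-D_3\in\fP^0$.
\end{pro}

\begin{proof}
Write $\equiv$ for equality modulo $\fP^0$. We use parity, the identity $P\chi=\chi$, and the fact that $P$ commutes with $V$ and $L$.

By \eqref{Rec}, $(1-P)W_2\in\Op^0\nabla$, so $\Pi G_1(1-P)W_2\equiv0$. Also $\Pi G_3\Pi\equiv0$, and $PW_2=L^{-1}P(\chi D_1-V\chi-K_2\Pi)$. Therefore
\[
D_3\equiv\Pi K_2\chi+\Pi VL^{-1}(\chi D_1-V\chi-K_2\Pi).
\]
For the model \eqref{Mod},
\begin{align*}
\tilde D_3&=(\Pi VL^{-1}+\Pi Z)(\tilde U_1D_1-\Gamma\tilde U_1)\\
&=\Pi VL^{-1}(\chi D_1-V\chi+K_1Z\Pi)+\Pi Z(K_1\chi+VZ\Pi-Z\Pi D_1).
\end{align*}
Now $K_1Z+K_2=ZK_1-K_2=\frac12[Z^2,L]$ and $L\chi=-(1-\Pi)V\Pi$. With $\Xi=\Pi Z^2\Pi\in\fP^0$, subtraction gives
\begin{align*}
\tilde D_3-D_3&\equiv-\tfrac12\Pi V(1-\Pi)Z^2\Pi-\tfrac12\Pi Z^2(1-\Pi)V\Pi+\Pi ZVZ\Pi-\Xi D_1\\
&=-\tfrac12\Pi[Z,[Z,V]]\Pi+\tfrac12[D_1,\Xi].
\end{align*}
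Both terms belong to $\fP^0$, by Propositions \ref{Gj}(iii) and \ref{Sob}(iii).
\end{proof}

\section{Asymptotic models for all times}\label{Asy}

\subsection{Uniform estimates}

Fix a length $h$ with $\eps\le h\le\sqrt\eps$, and put
\[
\vartheta=\eps/h,\qquad\|n\|_{k,h}=\|(1+h^2\Lambda)^{k/2}n\|,\quad k\in\mathbb Z .
\]
All constants below are independent of $h$. By Proposition \ref{Sob}, for $k\ge0$,
\begin{equation}\label{Count}
\|\eps^mBn\|_{k,h}\le C\vartheta^m\|n\|_{k+m,h}\quad(B\in\fD^m),\qquad\|\eps^mBn\|\le C\vartheta^m\|n\|_{m,h}\quad(B\in\Op^m).
\end{equation}
In this subsection $\cU_N,\cD_N$ are built as in \eqref{ModN} from any admissible pair. Since $\cD_N$ is a lower order perturbation of $\eps^{2N-1}\Lambda^N$, the operator $-\cD_N$ generates an analytic semigroup on every $H^k$.

\begin{pro}\label{Par}
Let $k\ge0$ and let $n\in C^1(\R_+;H^\infty)$ solve $\partial_tn+\cD_Nn=\eps\nabla^*\cdot J$. Then
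\begin{equation}\label{Par1}
\sup_{t\ge0}\|n\|_{k,h}^2+\eps^2\int_0^\infty\|\nabla n\|_{k,h}^2\dd t\le C\|n(0)\|_{k,h}^2+C\int_0^\infty\|J\|_{k,h}^2\dd t .
\end{equation}
If $J=0$, then $\|n(t)\|$ is non increasing, $\|n(t)\|_{H^k}\le Ce^{C\eps t}\|n(0)\|_{H^k}$, and
\begin{equation}\label{Par2}
\|n(t)\|_{k,h}\le C\|n(0)\|\qquad\text{for }t\ge\vartheta^{-2}.
\end{equation}
\end{pro}

\begin{proof}
We test the equation with $\Lambda^in$, $0\le i\le k$. Write $e_i=e_i(n)$ and $\bar e_i=e_1+\dots+e_i$, with $\bar e_0=0$.

The operator $D_1$ is skew-symmetric, and $[\Lambda^i,D_1]\in\fP^{2i-2}$ for $i\ge1$. Hence $|(D_1n,\Lambda^in)|\le C\bar e_i$.

Let $\partial^I$ range over the ordered products of $i$ partial derivatives. Commuting the factors gives $\Lambda^iD_2-\sum_I(\partial^I)^*D_2\partial^I\in\fP^{2i-1}$. As $D_2$ is uniformly elliptic, Proposition \ref{Sob} and Young's inequality yield $(D_2n,\Lambda^in)\ge c\,e_{i+1}-C\bar e_i$.

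For $3\le j\le N$ let $\eta=\eps^{1/(2N-2)}$. Distinguishing $y\le\eta$ from $y\ge\eta$, we see that
\[
y^{2j-2}\le\eta^2(y^2+\eps^{-1}y^{2N}),\qquad y\ge0 .
\]
We apply this with $y=\eps\Lambda^{1/2}$. Since $\Lambda^iD_j\in\fP^{2i+j-2}$,
\[
\eps^j|(D_jn,\Lambda^in)|\le C\,\eps\|\nabla n\|_{H^i}\;\eps^{j-1}\|\nabla n\|_{H^{i+j-2}}\le C\eta\big(\eps^2e_1+\eps^2e_{i+1}+\eps^{2N-1}e_{i+N}\big).
\]
The source contributes at most $C\eps\|J\|_{H^i}\|\nabla n\|_{H^i}$. As $\eta\to0$ with $\eps$, we obtain
\begin{equation}\label{Level}
\frac{\mathrm de_i}{\mathrm dt}+c\,\eps^2e_{i+1}\le C\eps\,\bar e_i+C\|J\|_{H^i}^2 .
\end{equation}

Multiply \eqref{Level} by $(\gamma h^2)^i$, with $\gamma>0$ small and fixed, and sum over $i$. Because $h^2\le\eps$, for $1\le m\le i$ we have
\[
\eps(\gamma h^2)^ie_m\le\gamma\,\eps^2(\gamma h^2)^{m-1}e_m .
\]
This is absorbed by the dissipation at level $m-1$, which proves \eqref{Par1}.

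For \eqref{Par2}, use the weights $(\gamma\eps^2t)^i$ on $[0,\vartheta^{-2}]$. Their time derivatives are absorbed in the same way. After the time $\vartheta^{-2}$ use \eqref{Par1}. The two remaining claims follow from \eqref{Level} with $i=0$, and from its unweighted sum.
\end{proof}

\begin{coro}\label{Comp}
Let $\cD_N,\cD'_{N'}$ come from admissible pairs. Assume that their difference is a finite sum of terms $\eps^aB$, with $B\in\fP^b$ independent of $\eps$ and $a-2-b/2\ge p$. Then, for $n^\ini$ in a bounded subset of $H^\infty$,
\[
\sup_{t\ge0}\big\|(e^{-t\cD_N}-e^{-t\cD'_{N'}})n^\ini\big\|_{k,\sqrt\eps}\le C\eps^p .
\]
\end{coro}

\begin{proof}
Take $h=\sqrt\eps$ and $n'=e^{-t\cD'_{N'}}n^\ini$. The difference solves the equation of Proposition \ref{Par} with zero datum, and $\|J\|_{k,h}$ is bounded by a sum of terms $C\eps^{a-2}h^{-b}\,\eps\|\nabla n'\|_{k+b,h}$. Apply \eqref{Par1} first to $n'$ and then to the difference.
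\end{proof}

The next result transfers these bounds to the kinetic equations. The residual is only square integrable in time, and \eqref{Ent} controls only $(1-\Pi)u$. We therefore remove the macroscopic part of the residual with a corrector.

\begin{pro}\label{Cons}
Let $(\cU,\cD)$ be admissible for $\cG\in\{\cL,\cL^*,\tilde\cL\}$, and let $u$ solve $\partial_tu+\cG u=0$. For any $n^\ini\in H^\infty$ and $\ell\in C^1(\R_+;\sS)$,
\begin{multline*}
\sup_{t\ge0}\|u-\cU_Ne^{-t\cD_N}n^\ini-\ell\|\le C\|u(0)-\cU_Nn^\ini-\ell(0)\|\\
+C\int_0^\infty\|(\partial_t+\cG)\ell\|\dd t+C\eps^{-2}\vartheta^{N-1}\|n^\ini\|_{5N,h}.
\end{multline*}
\end{pro}

\begin{proof}
First let $w\in C^1(\R_+;\sS)$ satisfy $(\partial_t+\cG)w=r_1+r_2$ with $\Pi r_2=0$. Add \eqref{Ent} to the energy identity for $w$, and subtract twice the weak formulation tested with $w$. Since $\cG+\cG^*=2L$, the difference $z=w-u$ satisfies
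\[
\|z(t)\|^2+2\int_0^t(Lz,z)\dd s\le\|z(0)\|^2+2\int_0^t(r_1+r_2,z)\dd s .
\]
By \eqref{Gap},
\begin{equation}\label{Stab}
\sup_{t\geq0}\|z\|\le C\big(\|z(0)\|+\|r_1\|_{L^1(\R_+;\cH)}+\|r_2\|_{L^2(\R_+;\cH)}\big).
\end{equation}

Let $n=e^{-t\cD_N}n^\ini$. By $\cG\cU=\cU\cD$, the terms of order less than $N$ cancel in
\[
(\partial_t+\cG)\cU_Nn=(\cG\cU_N-\cU_N\cD_N)n=\sum_{j=N}^{3N-1}\eps^j\mathcal R_jn .
\]
The coefficient of $\eps^b$ in $\cD_N$ lies in $\fP^{b-1}$. Moreover $A\in\Op^1$, $\Pi A\in\nabla^*\Op^0$, $\Gamma\in\Op^2$ and $\Pi\Gamma\in\nabla^*\Op^1$. Hence $\mathcal R_j\in\Op^j\nabla$ and $\Pi\mathcal R_j\in\fP^{j-1}$. The macroscopic part of the residual is thus $\eps\nabla^*\cdot J$, where
\[
J=\sum_{j=N}^{3N-1}\eps^{j-1}B_j\nabla n
\]
and the matrices $B_j$ have entries in $\fD^{j-1}$.

For $\cG=\cL,\cL^*,\tilde\cL$ respectively, define
\[
\cK J=-\eps\,v\cdot J,\qquad\cK J=\eps\,v\cdot J,\qquad\cK J=\kappa_1^{-1}\omega\,\pp v\cdot J .
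\]
We have $\Pi Aw=-\nabla^*\cdot\Pi(vw)$ and, for $w$ odd in $v$, $\Pi\Gamma w=\nabla^*\cdot\big(\beta\,\Pi(\pp v\,Lw)\big)$. So in each case
\[
\Pi\cK J=0,\qquad\Pi\cG\cK J=\eps\nabla^*\cdot J,\qquad\|\cG\cK J\|\le C(\|J\|+\eps\|J\|_{H^2})\le C\eps^{-1}\|J\|_{2,h}.
\]
Consequently $r_2=(\partial_t+\cG)(\cU_Nn-\cK J)$ satisfies $\Pi r_2=0$. By \eqref{Count}, $\|\nabla\partial_tn\|_{k,h}\le Ch^{-1}\|\nabla n\|_{k+2N,h}$, and
\[
\|r_2\|\le C\eps^{-1}\vartheta^{N-1}\|\nabla n\|_{5N,h},\qquad\|\cK J\|\le C\eps^{-1}\vartheta^{N-1}\|n\|_{5N,h}.
\]
We conclude by \eqref{Par1} and by \eqref{Stab} with $w=\cU_Nn-\cK J+\ell$.
\end{proof}

\subsection{Models of arbitrary order}\label{SecAll}

\begin{proof}[Proof of Theorem \ref{ThAll}]
For later use we allow a datum which is a finite sum $\sum_j\eps^ju_j^\ini$, with $u_j^\ini\in\sS$. We construct $(a_{l,j})_l\in\sA$ and $n_j\in H^\infty$ such that, with $a_{l,-1}=0$,
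\begin{equation}\label{Layer}
\omega(R+il)a_{l,j}+\cM_la_{l,j-1}=0,\qquad P_l\cM_la_{l,j}=0,\qquad\sum_la_{l,j}(0)+\sum_{m=0}^jU_mn_{j-m}=u_j^\ini .
\end{equation}
Suppose this is done up to order $j-1$. Since $P_l\cM_la_{l,j-1}=0$, the first equation determines the family $((1-P_l)a_{l,j})_l\in\sA$. The other two equations then determine $P_la_{l,j}$ and $n_j$, by Proposition \ref{Col}(ii). By uniqueness $a_{-l,j}=\overline{a_{l,j}}$, so $\ell^\eps$ is real.

The bound on $\ell^\eps$ follows from the definition of $\sA$. By \eqref{WKB},
\[
(\partial_t+\cL)\ell^\eps=\eps^N\sum_le^{il\Phi}\cM_la_{l,N}=O(\eps^N)\quad\text{in }L^1(\R_+;\cH).
\]
Take $h=\vartheta=\sqrt\eps$ and $N'=N+4$. By \eqref{Layer}, $u^\eps(0)-\cU_{N'}n^\ini-\ell^\eps(0)=O(\eps^{N+1})$. Proposition \ref{Cons} at order $N'$ gives
\[
\sup_{t\ge0}\|u^\eps-\cU_{N'}e^{-t\cD_{N'}}n^\ini-\ell^\eps\|\le C\eps^{(N-1)/2}.
\]
By \eqref{Count} and \eqref{Par1}, replacing $\cU_{N'}$ by $\cU_N$ costs $O(\eps^{(N+1)/2})$. To replace $\cD_{N'}$ by $\cD_N$ we use Corollary \ref{Comp}. The exponent $a-2-b/2$ equals $j/2-1$ for $\eps^jD_j$, where $j\ge N+1$. It equals $N-2$ and $N'-2$ for the two regularizing terms. All these numbers are at least $(N-1)/2$.
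\end{proof}

\subsection{Second order model}

\begin{proof}[Proof of Theorem \ref{ThSec}]
Since $e^{-t\cL}$ is a contraction, we may assume that $u^\eps(0)=g-\eps Zg$. We compute the first two orders of \eqref{Layer}.

At order $0$ we find $n_0=\Pi g$, $a_{l,0}=0$ for $l\ne0$, and $a_{0,0}=a:=e^{-tL}(1-\Pi)g$. Since $TZa=Aa$, at order $1$ we have $(1-P)a_{0,1}=-Za$. The initial condition becomes
\[
n_1+\sum_lP_la_{l,1}(0)=-Zg+Za(0)-U_1n_0=-\chi n_0 ,
\]
which is invariant under rotations of $v$. Hence $a_{l,1}=0$ for $l\ne0$, and $b=Pa_{0,1}$ solves $(\partial_t+L)b=PAZa=-Va$.

Take $N=9$, $h=\sqrt\eps$, and set
\[
\ell=a+\eps(b-Za),\qquad n=e^{-t\cD_N}(n_0+\eps n_1),\qquad\tilde n=e^{-t\tilde\cD_N}(n_0+\eps n_1).
\]
By Section \ref{SecAll} and \eqref{Par1}, $u^\eps=\cU_Nn+\ell+O(\eps^2)$ uniformly in time.

The same layer works for \eqref{Mod}. Indeed $\Gamma a=Va-K_1a$ and $(\partial_t+L)Za=-K_1a$, so
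\[
(\partial_t+\tilde\cL)\ell=\eps^2\Gamma(b-Za).
\]
As $\tilde U_1=U_1$, the initial error is $O(\eps^2)$. Proposition \ref{Cons} gives $\tilde u^\eps=\tilde\cU_N\tilde n+\ell+O(\eps^2)$ uniformly in time. Therefore
\begin{equation}\label{Diff}
u^\eps-\tilde u^\eps=\cU_N(n-\tilde n)+\sum_{j=2}^N\eps^j(U_j-\tilde U_j)\tilde n+O(\eps^2).
\end{equation}
By Propositions \ref{Adm} and \ref{Canc},
\[
\cD_N-\tilde\cD_N\in\eps^3\fP^0+\sum_{j=4}^N\eps^j\fP^{j-2}.
\]
Corollary \ref{Comp} applies with $p=1$, so the first term of \eqref{Diff} is $O(\eps)$. By \eqref{Count} and \eqref{Par1} the second is $O(\vartheta^2)=O(\eps)$.

On the other hand $\|\tilde n(t)\|_{H^{2N}}\le Ce^{C\eps t}$, and Duhamel's formula gives $\|(n-\tilde n)(t)\|_{H^N}\le C\eps^3te^{C\eps t}$. Hence \eqref{Diff} is also $O(\eps^2e^{C\eps t})$, with a larger $C$.

For an arbitrary common datum $u^\ini\in\sS$, start $n$ and $\tilde n$ from $\Pi u^\ini$. Theorem \ref{ThAll} gives $u^\eps=\cU_Nn+O(\eps+e^{-s_0t/4})$. Proposition \ref{Cons}, with $\ell=e^{-tL}(1-\Pi)u^\ini$, gives the same bound for $\tilde u^\eps-\tilde\cU_N\tilde n$. As above, $\cU_Nn-\tilde\cU_N\tilde n=O(\eps)$.
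\end{proof}

\begin{proof}[Proof of Theorem \ref{ThOpt}]
Let $z=x_1+ix_2$ and $w=v_1+iv_2$. Here $L=1-\Pi$, and
\begin{gather*}
Az=w,\quad Aw=-z,\quad Tz=Lz=0,\quad Tw=-iw,\quad Lw=w,\\
Zz=iw,\quad Zw=iz,\quad\Gamma z=iz+iw,\quad\Gamma w=iz .
\end{gather*}
The space of linear functions of $(x,v)$ is invariant under these operators and their adjoints. The orthogonal projection of a solution on this space therefore solves the same equation. Write it as $\mathrm{Re}(\alpha z+\gamma w)$; its norm is a constant times $(|\alpha|^2+|\gamma|^2)^{1/2}$. Equations \eqref{Kin} and \eqref{Mod} give respectively
\[
\begin{cases}\alpha'=\gamma,\\ \gamma'=-\alpha-(1-i/\eps)\gamma,\end{cases}
\qquad
\begin{cases}\alpha'=-i\eps(\alpha+\gamma),\\ \gamma'=-i\eps\alpha-\gamma .\end{cases}
\]
Both flows are contractions. Both start from $\alpha_0(1,-i\eps)+O(\eps^2)$, where $\alpha_0\ne0$ by the assumption on $g$.

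The characteristic equations are $\mu^2+(1-i/\eps)\mu+1=0$ and $(\tilde\mu+i\eps)(\tilde\mu+1)+\eps^2=0$. Their small roots are
\[
\mu=-i\eps-\eps^2+2i\eps^3+O(\eps^4),\qquad\tilde\mu=-i\eps-\eps^2-i\eps^3+O(\eps^4).
\]
The eigenvectors $(1,\mu)$ and $(1,-i\eps/(1+\tilde\mu))$ both equal $(1,-i\eps)+O(\eps^2)$. Hence the two coefficients $\alpha(t)$ differ by $\alpha_0(e^{\mu t}-e^{\tilde\mu t})+O(\eps^2)$, uniformly in time. Since $\mu-\tilde\mu=3i\eps^3+O(\eps^4)$, we have $|e^{\mu t}-e^{\tilde\mu t}|\ge c\,\eps^3t$ for $t\le\eps^{-2}$.
\end{proof}

\subsection{Non smooth initial data}

We write $S(t)=e^{-t\cL}$. This semigroup does not regularize, but it damps the small scales of the density.

\begin{lemma}\label{Hypo}
Let $u=S(t)u^\ini$ with $u^\ini\in\cH$, and $d(t)=\|\eps\Lambda^{1/2}(1+\eps^2\Lambda)^{-1/2}\Pi u\|$. Then
\[
\int_0^\infty\big(\|(1-\Pi)u\|^2+d^2\big)\dd t\le C\|u^\ini\|^2 .
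\]
\end{lemma}

\begin{proof}
The first term is controlled by \eqref{Gap} and \eqref{Ent}. By density we may take $u^\ini$ in the domain of $\cL$. Let $u^\perp=(1-\Pi)u$, $\psi=(1+\eps^2\Lambda)^{-1}\Pi u$ and $Bu=\eps^2A\psi$. Then $d^2=\eps^2e_1(\psi)+\eps^4e_2(\psi)$, so
\[
\|Bu\|\le\eps\|u\|,\qquad\|\cL^*Bu\|\le C(\eps\|\nabla\psi\|+\eps^2\|\nabla\psi\|_{H^1})\le Cd .
\]
Since $(A\Pi)^*A\Pi=\Lambda$ and $\Pi\cL u=-(A\Pi)^*u^\perp$, we have
\[
(\Pi u,\cL^*Bu)=d^2,\qquad|(u,B\cL u)|=\eps^2\|(1+\eps^2\Lambda)^{-1/2}(A\Pi)^*u^\perp\|^2\le\|u^\perp\|^2 .
\]
Thus $\frac{\mathrm d}{\mathrm dt}(u,Bu)\le-d^2+Cd\|u^\perp\|+\|u^\perp\|^2$. It remains to use Young's inequality and integrate in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThOp}]
Let $\vartheta=\eps^{\min(\delta/5,1/2)}$ and $h=\eps/\vartheta$, so that $t\ge\vartheta^{-5}$. Choose $N$ with $\eps^{-2}\vartheta^{N-1}\le\eps^p$, and put $k=5N$, $\tau=t/2$. Assume $\|u^\ini\|=1$, and write $\approx$ for equality up to $O(\eps^p)$ in $\cH$.

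Let $w\in\cH$. By Lemma \ref{Hypo} there is a time $s\le\vartheta^{-4}$ at which the solution $S(s)w$ satisfies
\[
\|(1-\Pi)S(s)w\|+d(s)\le C\vartheta^2\|w\| .
\]
Let $m\in H^\infty$ be the spectral projection of $\Pi S(s)w$ on $\{\Lambda\le h^{-2}\}$. Then $\|\Pi S(s)w-m\|\le Cd(s)/\vartheta$, and $\|\cU_Nm-m\|\le C\vartheta\|w\|$ by \eqref{Count}. Therefore
\[
S(s)w=\cU_Nm+w',\qquad\|m\|_{k,h}\le C\|w\|,\qquad\|w'\|\le C\vartheta\|w\| .
\]
Apply this to $w=u^\ini$, then to $w'$, and so on, $N$ times. The total time used is at most $N\vartheta^{-4}\le\tau$, and the last remainder is $O(\vartheta^N)$. Propagate each of the $N$ terms $\cU_Nm$ up to the time $\tau$ by Propositions \ref{Cons} and \ref{Par}. We obtain $n\in H^\infty$ with
\begin{equation}\label{Dec}
S(\tau)u^\ini\approx\cU_Nn,\qquad\|n\|_{k,h}\le C .
\end{equation}

We identify $n$ by duality. Proposition \ref{Cons} for the pair $(\cU^\dagger,\cD^*)$ gives, after taking adjoints,
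\begin{equation}\label{Dual}
\|\cE_NS(\tau)u^\ini-e^{-\tau\cD_N}\cE_Nu^\ini\|_{-k,h}\le C\eps^p .
\end{equation}
By \eqref{Count} and duality, $\|\cE_Nw\|_{-k,h}\le C\|w\|$. By $(\cU^\dagger)^*\cU=1$ and \eqref{Count}, $\cE_N\cU_Nn\approx n$. By \eqref{Par2} for $\cD_N$ and for $\cD_N^*$, the operator $\mathcal B=\cU_Ne^{-\tau\cD_N}$ satisfies $\|\mathcal Bm\|\le C\|m\|_{-k,h}$. These facts, together with \eqref{Dec}, Proposition \ref{Cons} and \eqref{Dual}, give
\[
S(t)u^\ini\approx S(\tau)\cU_Nn\approx\mathcal Bn\approx\mathcal B\cE_N\cU_Nn\approx\mathcal B\cE_NS(\tau)u^\ini\approx\cU_Ne^{-t\cD_N}\cE_Nu^\ini .\qedhere
\]
\end{proof}

\appendix
\section{Proof of Proposition \ref{Sob}}\label{App}

(i) By truncation and mollification, $C_c^\infty$ is dense in $H^k$. Since $[\partial_i,\partial_j^*]=\partial_i\partial_j\phi\in\cC$, we have
\[
\|\partial_j^*n\|^2=\|\partial_jn\|^2+((\partial_j^2\phi)n,n)\le C\|n\|_{H^1}^2 .
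\]
Thus $E_j=-\partial_j-\partial_j^*$ is bounded from $H^1$ to $H^0$, and from $H^{k+1}$ to $H^k$ by Leibniz' rule. This proves the first claim. For the second, write each monomial of $\fD^{a+b}$ as the product of an element of $\fD^b$ and an element of $\fD^a$, and move the former to the other side of the scalar product.

(ii) Let $k\ge2$. In $\Lambda^k$ we move all factors $\partial_j^*$ to the left, which leaves the two outer factors in place. This gives $\Lambda^k-\sum_I(\partial^I)^*\partial^I\in\fP^{2k-4}$, where $\partial^I$ ranges over the ordered products of $k$ derivatives. Hence
\[
\Big|e_k(n)-\sum_I\|\partial^In\|^2\Big|\le C\|\nabla n\|_{H^{k-2}}^2,\qquad n\in C_c^\infty .
\]
By induction $\|\nabla n\|_{H^{k-1}}^2\simeq e_1+\dots+e_k$, which is equivalent to $e_1+e_k$ by the spectral theorem.

The operator $\Lambda$ is unitarily equivalent to $-\Delta+\frac14|\nabla\phi|^2-\frac12\Delta\phi$ on $L^2(\R^2)$. All powers of a Schr\"odinger operator on $\R^2$ whose potential is smooth and bounded below are essentially self-adjoint on $C_c^\infty$ \cite{Che}. So $C_c^\infty$ is a core for $\Lambda^{k/2}$, and the equivalence of norms identifies its domain with $H^k$.

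(iii) Let $B=Y$ or $B=D_1$. For $c\in\cC$ we have
\[
[B,c]\in\cC,\qquad[B,E_j]\in\fD^1,\qquad[B,\partial_j]\in\fD^0\nabla,
\]
the last because $\nabla(\beta E)\in\cC$. Since $D_1$ is skew-symmetric, taking adjoints gives $[D_1,\partial_j^*]\in\nabla^*\fD^0$. Both inclusions follow from Leibniz' rule for commutators.\qed

\end{document}
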